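\documentclass[preprint,aps,pra]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact One-Body Density Matrix and Luttinger Amplitudes of the 1D Gas of Fermi and Bose Hard Rods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ground state one-body density matrix of a gas of hard rods, fermions or bosons, is expressed in the thermodynamic limit as a finite sum of Fourier coefficients of a Fredholm minor. From this formula we prove Haldane's long-distance expansion to all orders and at every density, and obtain the amplitude of every harmonic in closed form. The Fermi and Bose density matrices coincide exactly up to two rod diameters. Both momentum distributions decay as $k^{-4}$, with an explicit coefficient that oscillates with $k$. Near close packing they converge uniformly, at an explicit rate, to a common profile. This profile is not Gaussian, and is determined by the gap probability of the Gaussian unitary ensemble.
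\end{abstract}

\maketitle

\section{Introduction}

Atoms held in tight waveguides realize one-dimensional (1D) quantum gases in which repulsion dominates, including the Tonks--Girardeau gas and its more strongly correlated extension~\cite{exp}. A basic observable in these systems is the momentum distribution, the Fourier transform of the one-body density matrix $\rho_1(z)$. It is hard to calculate even when the wave function is known.

The classic solved case is that of impenetrable point bosons~\cite{Girardeau}. Lenard wrote their density matrix as a Fredholm minor~\cite{Lenard}, and its long-distance expansion was derived in Refs.~\cite{VT,JMMS}. For a general Luttinger liquid, Haldane predicted a series of harmonics whose exponents are fixed by the Luttinger parameter $K$ and whose amplitudes depend on the model~\cite{Haldane}. Amplitudes have been obtained by the replica method for the Calogero--Sutherland gas~\cite{replica}, and from form factors for the Lieb--Liniger gas~\cite{ff}. Those derivations rely on a replica continuation, on the effective theory, or on assumptions about the form factor sums. Rigorous renormalization group results on anomalous exponents require weak coupling~\cite{RG}.

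Hard rods of diameter $a$ and density $n$ have an explicit ground state~\cite{Nagamiya}, and $K=(1-an)^2$ takes every value between 0 and 1. Mazzanti, Astrakharchik, Boronat and Casulleras sampled $\rho_1$ by Monte Carlo for bosons~\cite{MazB} and fermions~\cite{MazF}. They found agreement with Haldane's form, and observed that the two momentum distributions merge at high density. They left open the amplitudes, the large-momentum behavior, and whether the common profile is Gaussian. Later simulations treated the dynamic structure factor~\cite{Motta} and finite temperatures~\cite{Yu}.

Recent analytical work has solved the corresponding problem for \emph{density} correlations. Kiedrzy\'nski, Witkowska and Panfil found the density form factors and the associated Luttinger amplitudes~\cite{KWP}. Gamayun and Panfil expressed the dynamic structure factor through a Fredholm determinant, and the pair distribution as a sum of shifted level spacing densities~\cite{GP} (see also Ref.~\cite{GKP}). To our knowledge, no such results exist for $\rho_1$. The additional difficulty is that moving one rod shifts the reduced coordinates of all the rods it passes, so that $\rho_1$ is not a counting statistic of free fermions.

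In this article we solve the off-diagonal problem. The main results are the exact formula~(\ref{exact}) and the complete expansion~(\ref{haldane}), with the amplitudes~(\ref{amp}). They lead to the tail~(\ref{tail}), the Fermi singularity~(\ref{kF}) and the close-packing limit~(\ref{limit}). Luttinger liquid theory is not assumed. Our determinant belongs to the class of generalized sine kernels, for which Kitanine, Kozlowski, Maillet, Slavnov and Terras obtained the first asymptotic terms under a smallness condition and conjectured the structure of the full series~\cite{KKMST}. Hard rods violate that condition. We use their theorem to fix one constant, and prove the periodic structure that we need.

\section{Results}

Consider an odd number $N$ of rods on a ring of length $L$, with $n=N/L$ and $0<an<1$. For ordered, non-overlapping positions the ground state is~\cite{Nagamiya,MazF}
\begin{equation}
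\Psi_0\propto\prod_{i<j}\sin\frac{\pi(x_j-x_i)}{L-Na},\qquad x_j=z_j-(j-1)a .
\label{psi}
\end{equation}
It vanishes when rods overlap, and is extended symmetrically for bosons and antisymmetrically for fermions. With $Z$ the positions of $N-1$ rods, we study
\begin{equation}
\frac{\rho_1(z)}{n}=\lim_{N\to\infty}\frac{\int dZ\,\Psi_0(z,Z)\Psi_0(0,Z)}{\int dZ\,\Psi_0(0,Z)^2},\qquad
n(k)=\frac1{2\pi n}\int dz\,e^{ikz}\rho_1(z),
\end{equation}
the limit being taken at fixed $n$. Throughout, $k_F=\pi n$ and
\begin{equation}
\lambda=\frac1{1-an}=K^{-1/2},\quad n'=\lambda n,\quad b=an'=\lambda-1,\quad s=n'|z|,\quad t=n|z| .
\end{equation}

We begin with the exact form of $\rho_1$. Let $E(s)$ be the probability that an interval of length $s$ is empty in the free Fermi gas of unit density. This is the gap probability of the Gaussian unitary ensemble, and $E''$ is the level spacing density~\cite{Mehta}. Put
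\begin{equation}
\Phi(s)=\sqrt{E'(s)^2-E(s)E''(s)} .
\label{Phi}
\end{equation}
Next let $\nu(\xi)=\theta+b\xi/2\pi$ and $\omega(\xi)=e^{2\pi i\nu(\xi)}-1$. On $L^2(-\pi,\pi)$ define the kernels
\begin{equation}
V(\xi,\xi')=\frac{\omega(\xi')e^{iu(\xi-\xi')}-\omega(\xi)}{2\pi i(\xi-\xi')},\qquad
B(\xi,\xi')=\frac{e^{iu\xi}}{2\pi}.
\label{V}
\end{equation}
The functions $D=\det(1+V)$ and $W=\det(1+V+B)-\det(1+V)$ are entire in $(u,\theta,b)$. Our first result is that, for every $z$,
\begin{equation}
\frac{\rho_1(z)}{n}=\Phi(s)+\sum_{1\le m<s/b-1}(\pm1)^m\,r_m(s-mb),
\label{exact}
\end{equation}
with the upper sign for bosons, the lower sign for fermions, and
\begin{equation}
r_m(u)=(-1)^m\int_0^1d\theta\,e^{-2\pi im\theta}\,W(u,\theta)\ \ge0\qquad(u\ge b).
\label{rm}
\end{equation}

To prove this, measure lengths in units of $1/n'$. The diameter is then $b$, the reduced ring has length $N$, and we may take $z=s$. Let $\psi$ be the normalized Slater determinant of the orbitals $\phi_j(x)=N^{-1/2}e^{-i\xi_jx}$, with $\xi_j=2\pi j/N$ and $|j|\le(N-1)/2$. It satisfies $N\int|\psi(0,X)|^2dX=1$.

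Order the spectators as $0<z_1<\dots<z_{N-1}<L$ and put $x_j=z_j-jb$. These are their reduced coordinates when the moving rod is at $0$. As in the qualitative discussion of Ref.~\cite{MazF}, we sort configurations by the number $m$ of spectators between $0$ and $s$. When the moving rod is at $s$, its reduced coordinate is $u=s-mb$. Those of the spectators are then $x_j'=x_j+b$ for $j\le m$ and $x'_j=x_j$ for $j>m$. Both configurations are free of overlaps exactly when the first $m$ of the ordered $x_j$ lie in $(0,u-b)$ and the rest lie in $(u,N)$. The sector therefore contributes $(\pm1)^mr^N_m(u)$, where
\begin{equation}
r_m^N(u)=N\int_{\mathcal X_m}dX\,|\psi(0,X)\,\psi(u,X')| .
\label{sector}
\end{equation}
Here $\mathcal X_m$ consists of all $X$, in any order, with $m$ coordinates in $(0,u-b)$ and the others in $(u,N)$. For $m\ge1$ it is empty unless $u>b$.

The product $\psi^*(u,X')\psi(0,X)$ has sign $(-1)^m$. Expand both determinants along their first row and integrate with Andr\'eief's identity. For $u\ge b$ this gives
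\begin{align}
\sum_m(-\gamma)^mr^N_m(u)&=\det\big[\mathcal A_{ij}+\phi_i^*(u)\phi_j(0)\big]-\det\mathcal A,\label{gen}\\
\mathcal A_{ij}&=\int_u^N\phi_i^*(x)\phi_j(x)\,dx+\gamma\int_0^{u-b}\phi_i^*(x+b)\phi_j(x)\,dx .\nonumber
\end{align}
With $\gamma=e^{2\pi i\theta}$, direct integration yields $\mathcal A_{ij}=\delta_{ij}+(2\pi/N)V(\xi_i,\xi_j)$. Also $\phi_i^*(u)\phi_j(0)=(2\pi/N)B(\xi_i,\xi_j)$. The expansions of the two determinants in principal minors are Riemann sums for the Fredholm series, and are dominated by Hadamard's bound. Hence the right side of Eq.~(\ref{gen}) tends to $W$, locally uniformly in complex $u$ and $\theta$. This proves Eq.~(\ref{rm}).

The sector $m=0$ is given for all $u\ge0$ by Eq.~(\ref{gen}) at $\gamma=0$. Write $e_x=(\phi_i^*(x))_i$. The finite-$N$ gap probability is $E_N(u-v)=\det(1-\int_v^ue_xe_x^\dagger\,dx)$, and $r_0^N=E_N\,e_0^\dagger\mathcal A^{-1}e_u$. Differentiating $\ln E_N(u-v)$ in $u$ and $v$ gives the familiar identity $-(\ln E_N)''=|e_0^\dagger\mathcal A^{-1}e_u|^2$~\cite{JMMS}. Thus $r_0=\Phi$, which completes the proof of Eq.~(\ref{exact}) and shows that $\Phi$ extends to an entire function.

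We shall need two bounds. The Cauchy--Schwarz inequality in Eq.~(\ref{sector}), together with reflection symmetry, gives
\[
r_m(u)\le\frac1{m!}\int_{(0,u-b)^m}g_{m+1}(0,x_1,\dots,x_m)\,dx ,
\]
where $g_{m+1}$ is the $(m+1)$-point correlation function of free fermions. This function is at most 1 by Hadamard's inequality, and it vanishes at coinciding points like a squared Vandermonde determinant. Therefore
\begin{equation}
r_m(u)\le \frac{u^m}{m!},\qquad r_m(u)=O\big((u-b)^{m(m+2)}\big)\quad\text{as }u\downarrow b .
\label{bounds}
\end{equation}

\medskip
We now turn to long distances and state the main result. \emph{For every density $0<an<1$, as $t=n|z|\to\infty$,}
\begin{equation}
\frac{\rho_1(z)}{n}\sim\sum_l\frac{e^{2\pi il(t-1/2)}}{(2\pi t)^{\Delta_l}}
\Big[A_l+\sum_{q\ge1}\frac{P_{lq}(\ln t)}{t^q}\Big],\qquad
\Delta_l=\frac1{2K}+2Kl^2 ,
\label{haldane}
\end{equation}
\emph{where $l\in\mathbb Z$ for bosons, $l\in\mathbb Z+\frac12$ for fermions, the $P_{lq}$ are polynomials, and}
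\begin{equation}
A_l=\frac{e^{2b+b^2/2}}{\lambda\,(2\pi)^{b}}\;
G\Big(1+\frac\lambda2+\frac l\lambda\Big)^2\,G\Big(1+\frac\lambda2-\frac l\lambda\Big)^2 .
\label{amp}
\end{equation}
Here $G$ is the Barnes function, which obeys $G(x+1)=\Gamma(x)G(x)$. The symbol $\sim$ means that, for each $M$, finitely many terms reproduce the left side up to $O(t^{-M})$. The coefficients left undetermined in the fermionic series of Ref.~\cite{MazF} are thus $F_m=2(-1)^m(2\pi)^{-\Delta_l}A_l$ with $l=m+\frac12$. The leading amplitudes $A_0$ and $A_{1/2}$ are positive at all densities.

The limit $a\to0$ provides two checks. For fermions $A_{\pm1/2}=1$ and the other amplitudes vanish, which gives $\sin(\pi t)/\pi t$. For bosons $A_0=G(3/2)^4$ and $A_{\pm1}=A_0/4$, which are the known Tonks--Girardeau values~\cite{JMMS,replica}.

The proof has six steps. The first five determine $W$ at large $u$ for all real $\theta$, and the last sums over $m$. Steps 1--3 adapt the Riemann--Hilbert method for integrable kernels~\cite{IIKS,DZ}, with confluent hypergeometric local solutions of the kind used in Refs.~\cite{KKMST,DIK}. Until Step 5, both $\theta$ and $b$ are complex.

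\emph{Step 1. Two Riemann--Hilbert problems.} For $d=0,1$ we seek a $2\times2$ matrix $Y^{(d)}(\xi)$, holomorphic off $[-\pi,\pi]$ and at most logarithmic at $\pm\pi$, such that
\begin{gather}
Y_+=Y_-J\ \text{ on }(-\pi,\pi),\qquad
J=\begin{pmatrix}1+\omega&-e^{iu\xi}\\ \omega^2e^{-iu\xi}&1-\omega\end{pmatrix},\nonumber\\
Y^{(d)}=\big(I+Y^{(d)}_1\xi^{-1}+Y_2^{(d)}\xi^{-2}+\cdots\big)\,\xi^{d\sigma_3}\qquad(\xi\to\infty).
\end{gather}
Here $Y_\pm$ are the limits from above and below, and $\sigma_3={\rm diag}(1,-1)$. Since $\det J=1$, a solution has unit determinant and is unique. With $\tau_0=D$ and $\tau_1=W$, we claim that
\begin{equation}
W=iD\,(Y_1^{(0)})_{12},\qquad \partial_u\tau_d=-i\,(Y_1^{(d)})_{11}\,\tau_d ,
\label{tau}
\end{equation}
whenever $D\neq0$ and $Y^{(d)}$ exists.

Write $V=\mathbf f(\xi)^T\mathbf g(\xi')/(\xi-\xi')$, with $\mathbf f=(e^{iu\xi},\omega)^T$ and $\mathbf g=(\omega e^{-iu\xi},-1)^T/2\pi i$. Then $J=I+2\pi i\,\mathbf f\mathbf g^T$. If $D\ne0$, the problem with $d=0$ is solved by~\cite{IIKS}
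\[
Y(\xi)=I+\int_{-\pi}^{\pi}\frac{\mathbf F(\xi')\mathbf g(\xi')^T}{\xi'-\xi}\,d\xi',\qquad \mathbf F=(1+V)^{-1}\mathbf f ,
\]
so that $Y_1=-\int\mathbf F\mathbf g^T$. The kernels $B=-if_1(\xi)g_2(\xi')$ and $\partial_uV=if_1(\xi)g_1(\xi')$ have rank one. This gives the first identity in Eq.~(\ref{tau}), and the second for $d=0$.

The jump of $Ye^{iu\xi\sigma_3/2}$ does not depend on $u$. Liouville's theorem then gives $\partial_uY=\frac i2(\xi[\sigma_3,Y]+[Y_1,\sigma_3]Y)$, and hence
\[
\partial_u(Y_1)_{12}=i\big[(Y_2)_{12}-(Y_1)_{12}(Y_1)_{22}\big].
\]
The matrix $Y^{(1)}Y^{-1}$ is entire (a Schlesinger transformation~\cite{JM}). Its first row is $(\xi+c,\,-(Y_1)_{12})$, with $c=(Y_1^{(1)}-Y_1)_{11}$. The condition $Y^{(1)}_{12}=O(\xi^{-2})$ says that the bracket above equals $-c\,(Y_1)_{12}$. Differentiating $W=iD(Y_1)_{12}$ now proves the case $d=1$.

\emph{Step 2. Local solutions.} Put
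\[
\alpha=\frac{b+d}2,\qquad \vartheta=\theta-\frac d2,\qquad \beta_\pm=\alpha\pm\vartheta .
\]
We work on compact subsets of the connected domain
\[
\Omega_d=\{(\theta,b):\ |{\rm Re}\,\vartheta|<\tfrac12,\ {\rm Re}\,b>-1\},
\]
which places no upper limit on $b$. The jump factorizes as
\[
J=J_L\,e^{2\pi i\nu\sigma_3}J_U,\quad
J_L=\begin{pmatrix}1&0\\ \omega^2e^{-2\pi i\nu-iu\xi}&1\end{pmatrix},\quad
J_U=\begin{pmatrix}1&-e^{-2\pi i\nu+iu\xi}\\0&1\end{pmatrix}.
\]
All factors are entire in $\xi$, so zeros of $\omega$ cause no difficulty. Let $\Lambda=J_U^{-1}$ in the upper half of the rectangle $|{\rm Re}\,\xi|<\pi$, $|{\rm Im}\,\xi|<1$. Let $\Lambda=J_L$ in its lower half and $\Lambda=I$ outside. On the interval, $Y\Lambda$ has the jump $e^{2\pi i\nu\sigma_3}$. So does $\delta^{\sigma_3}$, where
\begin{equation}
\delta(\xi)=e^b(\xi+\pi)^d\Big(\frac{\xi-\pi}{\xi+\pi}\Big)^{\nu(\xi)}
=\xi^d\Big(1-\frac{2\pi\vartheta}\xi+O(\xi^{-2})\Big).
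\label{delta}
\end{equation}

Let $U_c(x)=U(c,1,x)$ be Tricomi's function. For ${\rm Re}\,\mu>-1$ and $|\arg\zeta|<\pi$, with $\pm i\zeta=e^{\pm i\pi/2}\zeta$, define
\begin{equation}
Z^+_\mu(\zeta)=\begin{pmatrix}
e^{i\pi\mu/2}\,U_{-\mu}(-i\zeta)&\dfrac{\Gamma(1+\mu)^2}{2\pi i\,e^{i\pi\mu/2}}\,U_{1+\mu}(i\zeta)\\[3mm]
-\dfrac{2\pi i\,e^{3i\pi\mu/2}}{\Gamma(\mu)^2}\,U_{1-\mu}(-i\zeta)&e^{i\pi\mu/2}\,U_\mu(i\zeta)
\end{pmatrix}e^{i\zeta\sigma_3/2}.
\end{equation}
We use the following standard facts~\cite{DLMF}, where $\mathsf M_c(x)={}_1F_1(c;1;x)=e^x\mathsf M_{1-c}(-x)$:
\begin{gather*}
U_c(x)+\mathsf M_c(x)\ln x/\Gamma(c)\ \text{ is entire},\\
\mathsf M_c(x)=e^{-i\pi c}\big[U_c(x)/\Gamma(1-c)-e^xU_{1-c}(e^{i\pi}x)/\Gamma(c)\big],\\
U_c(x)\sim x^{-c}(1-c^2/x+\cdots)\qquad(|\arg x|<3\pi/2).
\end{gather*}
Set $\omega_\mu=e^{2\pi i\mu}-1$. By the second formula, the first column of $Z^+_\mu$ plus $\omega_\mu$ times the second column is the entire vector
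\[
\mathbf e=e^{i\zeta/2}\Big(e^{-i\pi\mu/2}\Gamma(1+\mu)\mathsf M_{-\mu}(-i\zeta),\ \frac{2\pi i\,e^{i\pi\mu/2}}{\Gamma(\mu)}\mathsf M_{1-\mu}(-i\zeta)\Big)^T .
\]
By the first formula, the two columns jump across the negative axis by $\omega_\mu\mathbf e$ and $-\mathbf e$. Thus the jump matrix of $Z^+_\mu$ is $J$ with $u=0$ and $\nu=\mu$. Its reflection $Z^-_\mu(\zeta)=\overline{Z^+_{\bar\mu}(-\bar\zeta)}$ has the same jump on the positive axis, with $\nu=-\mu$.

Let $\Lambda_0$ denote the corresponding constant factors $J_U^{-1}$ and $J_L$ in the two quadrants adjacent to the cut, and $I$ elsewhere. The third formula gives, uniformly in $\arg\zeta$ and locally uniformly in $\mu$,
\begin{gather}
Z^\pm_\mu\Lambda_0\sim\Big(I+\sum_{p\ge1}\frac{C_p^\pm(\mu)}{\zeta^{p}}\Big)(\pm\zeta)^{\mu\sigma_3}e^{i\zeta\sigma_3/2},\nonumber\\
(C^\pm_1)_{11}=-i\mu^2,\qquad (C_1^\pm)_{12}=\mp\frac{e^{\mp i\pi\mu}}{2\pi}\,\Gamma(1+\mu)^2 ,
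\label{Zas}
\end{gather}
with $C_p^\pm$ holomorphic in $\mu$. To see this next to the cut, use the jump relation. The column of $Z^+_\mu$ that is changed by $\Lambda_0$ equals $e^{-2\pi i\mu}$ times the original column at $e^{-2\pi i}\zeta$ (above the cut) or $e^{2\pi i}\zeta$ (below it). There the expansion of $U_c$ still applies. It follows also that $\det Z^\pm_\mu=1$.

In discs of small radius $\varrho$ around $\pm\pi$, set $\zeta_\pm=u(\xi\mp\pi)$, $\mu_+=\nu(\xi)$, $\mu_-=d-\nu(\xi)$, and
\[
h_\pm=(\pm1)^de^{b\pm i\pi u/2}\,u^{-\mu_\pm}(\pi\pm\xi)^{\mu_\mp},\qquad
\Pi^\pm=h_\pm^{\sigma_3}Z^\pm_{\mu_\pm}(\zeta_\pm)\,e^{-iu\xi\sigma_3/2}.
\]
At the centers $\mu_\pm=\beta_\pm$, so ${\rm Re}\,\mu_\pm>-1$ in the discs. The functions $h_\pm$ are holomorphic and nonzero there, and $\delta e^{iu\xi/2}=h_\pm(\pm\zeta_\pm)^{\mu_\pm}e^{i\zeta_\pm/2}$. The matrices $\Pi^\pm$ have exactly the jump $J$, with at most logarithmic singularities.

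\emph{Step 3. Expansion in $\Omega_d$.} Define $R$ by requiring that $u^{-\alpha\sigma_3}Ru^{\alpha\sigma_3}$ equal $Y(\Pi^\pm)^{-1}$ in the discs and $Y\Lambda\delta^{-\sigma_3}$ outside. The problem for $Y$ is equivalent to one for $R$, with $R(\infty)=I$ and no singularities inside the discs. On the boundary of the rectangle outside the discs, the jump of $R$ is exponentially close to $I$. On the circles,
\begin{equation}
R_{\rm in}^{-1}R_{\rm out}\sim I+\sum_{p\ge1}\frac{(u^\alpha h_\pm)^{\sigma_3}\,C_p^\pm(\mu_\pm)\,(u^\alpha h_\pm)^{-\sigma_3}}{u^p(\xi\mp\pi)^p}.
\label{Rjump}
\end{equation}
Put $w=e^{i\pi u}u^{-2\vartheta}$. Then $(u^\alpha h_\pm)^2$ equals $w^{\pm1}u^{\mp b(\xi\mp\pi)/\pi}$ times a factor independent of $u$. The jump is therefore $I+O(u^{-1+2|{\rm Re}\,\vartheta|+|b|\varrho/\pi})$, and the exponent is negative if $\varrho$ is small. By the small-norm theorem~\cite{DZ}, $R$ exists for large $u$ and is given by a convergent Neumann series of Cauchy integrals. So $Y^{(d)}$ exists and is continuous in the parameters. Since $D$ is entire and equals 1 at $\theta=b=0$, it is nonzero on a dense set of parameters. Equation~(\ref{tau}) therefore holds for all large $u$, by continuity.

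Truncating the Neumann series and Eq.~(\ref{Rjump}) at sufficiently high orders leaves an error smaller than any prescribed power of $u$. The remaining integrals are residues at $\pm\pi$. Each factor taken from Eq.~(\ref{Rjump}) carries at least one power of $1/u$, and it carries $w^{\pm1}$ exactly when it is off-diagonal. The Taylor coefficients of $u^{\mp b(\xi\mp\pi)/\pi}$ are polynomials in $\ln u$. Hence each entry of $R_1$, defined by $R=I+R_1/\xi+\cdots$, has a locally uniform expansion
\begin{equation}
\sum_{p\ge1}\ \sum_{|j'|\le p}w^{j'}u^{-p}\,Q_{j'p}(\ln u).
\label{class}
\end{equation}
The $Q_{j'p}$ are polynomials with coefficients holomorphic in $\Omega_d$. The index $j'$ is even on the diagonal and odd off it. Up to logarithms, a term of index $p$ is $O(u^{-p(1-2|{\rm Re}\,\vartheta|)})$.

The $p=1$ part of $R_1$ is the sum of the two residues of the $p=1$ term in Eq.~(\ref{Rjump}). Moreover $Y_1=u^{-\alpha\sigma_3}R_1u^{\alpha\sigma_3}-2\pi\vartheta\sigma_3$, by Eq.~(\ref{delta}). Using Eq.~(\ref{Zas}), and denoting terms with $p\ge2$ by dots, we obtain
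\begin{align}
-i(Y_1^{(d)})_{11}&=2\pi i\vartheta-\frac{\beta_+^2+\beta_-^2}{u}+\cdots,\label{Y11}\\
i(Y_1^{(0)})_{12}&=e^{2b}\sum_\pm\frac{\mp i\,e^{\pm i\pi(u-\beta_\pm)}\,\Gamma(1+\beta_\pm)^2}{(2\pi u)^{1+2\beta_\pm}}+\cdots.\label{Y12}
\end{align}
Insert Eq.~(\ref{Y11}) in Eq.~(\ref{tau}) and integrate in $u$. Omitted terms with $j'=0$ are integrable at infinity, because $p\ge2$. Those with $j'\ne0$ are integrated by parts repeatedly, which preserves $j'$ and does not lower $p$. After exponentiation,
\begin{equation}
\tau_d=c_d(\theta,b)\,e^{2\pi i\vartheta u}(2\pi u)^{-2\alpha^2-2\vartheta^2}\,(1+S_d),
\label{taud}
\end{equation}
where $S_d$ has an expansion~(\ref{class}) with even $j'$. The constant $c_d$ is a locally uniform limit of holomorphic functions, so it is holomorphic in $\Omega_d$.

\emph{Step 4. The constant $c_0$.} Take $d=0$, $\theta$ near $1/100$, and $|b|$ small enough that $0<|\omega|<1$ near $[-\pi,\pi]$. Conjugation by $e^{iu\xi/2}$ turns $V$ into
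\[
\frac{\sqrt{\omega(\xi)\omega(\xi')}}{2\pi i(\xi-\xi')}\big[e_+(\xi)e_-(\xi')-e_-(\xi)e_+(\xi')\big],\qquad e_\pm=e^{\pm(iu\xi+g)/2},
\]
with $g=-\ln\omega$. Theorem 2.1 of Ref.~\cite{KKMST} applies to this kernel when $\omega$ and $g$ are holomorphic and $|\omega|<1$ on a closed neighborhood of the interval. For our linear $\nu$ it states that
\begin{align*}
\ln D={}&\int_{-\pi}^\pi(iu+g')\,\nu\,d\xi-(\beta_+^2+\beta_-^2)\ln(2\pi u)\\
&+\sum_\pm\ln\big[G(1+\beta_\pm)G(1-\beta_\pm)\big]+\frac{b^2}2+o(1).
\end{align*}
(The function $\nu$ of that reference is minus ours. Its factor $\kappa=e^{-b}$ contributes $b^2$, and its double integral contributes $-b^2/2$.)

Now $g'd\xi=-(i\pi+\pi\cot\pi\nu)\,d\nu$, and $\nu$ runs from $-\beta_-$ to $\beta_+$. Kinkelin's formula
\[
\int_0^\beta\pi\nu\cot\pi\nu\,d\nu=\beta\ln2\pi+\ln\frac{G(1-\beta)}{G(1+\beta)}
\]
then gives
\begin{equation}
c_0=(2\pi)^{-b}\,e^{b^2/2-i\pi b\theta}\,G(1+\beta_+)^2\,G(1+\beta_-)^2 .
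\label{c0}
\end{equation}
Both sides are holomorphic in $\Omega_0$ and agree on an open subset. So Eq.~(\ref{c0}) holds throughout $\Omega_0$, and in particular for every $b>0$.

\emph{Step 5. Continuation to all real $\theta$.} Fix $b>0$ and write $\theta=y+\frac12$. We have two expansions of $W$. Equation~(\ref{taud}) with $d=1$ holds for $|{\rm Re}\,y|<\frac12$. The expansion of $iD(Y_1^{(0)})_{12}$ holds for $-1<{\rm Re}\,y<0$. Both have the form
\begin{equation}
W\sim\sum_{j,q\in\mathbb Z}e^{2\pi i(y+j)u}\,(2\pi u)^{-\lambda^2/2-2(y+j)^2}\,u^{-q}\,T_{jq}(y;\ln u),
\label{Wexp}
\end{equation}
with $T_{jq}$ polynomial in $\ln u$ and holomorphic in $y$. In the first case the indices are related by $j'=2j$ and $q=p-2j^2$. In the second, $j'=2j-1$ and $q=p-(j'^2+1)/2$.

Since $W$ has period one in $y$, an expansion of this form holds in every strip $|{\rm Re}\,y-y_0|<\frac12$ with $y_0\in\frac12\mathbb Z$. These strips overlap and cover the plane. For real $y$, only finitely many terms exceed a given power of $u$, and the functions $e^{2\pi iju}$ are linearly independent. The coefficients are therefore unique. They agree on the real segment of each overlap, and hence on the whole overlap. Thus each $T_{jq}$ extends to an entire function of $y$. Periodicity and uniqueness give $T_{jq}(y)=T_q(y+j)$, where $T_q\equiv T_{0q}$.

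It remains to identify $T_q$ in one strip, and we choose $-1<{\rm Re}\,y<0$. There $j=0$ means $j'=-1$ and $q=p-1$. So $T_q=0$ for $q<0$, and $T_0$ comes from Eq.~(\ref{c0}) and the lower-sign term of Eq.~(\ref{Y12}). Since $\beta_+=\lambda/2+y$ and $1+\beta_-=\lambda/2-y$,
\begin{equation}
T_0(y)=e^{-i\pi\lambda y}\,(2\pi)^{-b}e^{2b+b^2/2}\,G\Big(1+\frac\lambda2+y\Big)^2G\Big(1+\frac\lambda2-y\Big)^2 .
\label{T0}
\end{equation}
By analyticity both statements hold for all $y$. By compactness, Eq.~(\ref{Wexp}) is uniform for $y\in[0,1]$. For the minor $W$, this establishes the periodic structure conjectured for determinants in Ref.~\cite{KKMST}.

\emph{Step 6. The sum over sectors.} Fix an integer $M\ge1$ and a smooth, compactly supported $\chi$ equal to 1 on $[-M,M]$. Define
\[
H(u,y)=\chi(y)\,(2\pi u)^{-\lambda^2/2-2y^2}\sum_{q=0}^Mu^{-q}\,T_q(y;\ln u).
\]
The factor $u^{-\lambda^2/2}$ absorbs all logarithms, so $\partial_u^p\partial_y^jH=O(u^{-p})$ for every $p$ and $j$. Equations~(\ref{rm}) and (\ref{Wexp}) give, uniformly in $m$,
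\begin{equation}
r_m(u)=\int_{\mathbb R}dy\;e^{2\pi iy(u-m)}H(u,y)+O(u^{-M}).
\label{rmas}
\end{equation}

In Eq.~(\ref{exact}) the argument of $r_m$ is $u_m=t+b(t-m)$, and $u_m-m=\lambda(t-m)$. If $u_m<t/6$, then $m>t$ and Eq.~(\ref{bounds}) gives $r_m\le2^{-m}$. These terms are exponentially small. In the other $O(t)$ terms we use Eq.~(\ref{rmas}) and expand $H(u_m,y)$ about $u=t$ through order $M-1$. Every $y$ derivative of the remainder is $O(|t-m|^Mt^{-M})$. After $M+2$ integrations by parts in $y$, the remainders sum to $O(t^{-M})$.

Integration by parts also lets us extend the sum of the Taylor terms to all $m\in\mathbb Z$, because $|t-m|$ is at least a constant times $t$ in the added terms. Poisson summation then yields
\begin{equation}
\frac{\rho_1}{n}=\frac1\lambda\sum_le^{2\pi ilt}\sum_{p<M}\frac1{p!}\Big(\frac{ib}{2\pi\lambda}\,\partial_u\partial_y\Big)^pH(u,y)\bigg|_{u=t,\ y=l/\lambda}+O(t^{1-M}).
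\end{equation}
The factor $(\pm1)^m$ makes $l$ an integer for bosons and a half-odd integer for fermions. The term $p=q=0$ gives Eq.~(\ref{amp}), by Eq.~(\ref{T0}). Every other term carries an extra factor $t^{-p-q}$ times a polynomial in $\ln t$. Since $M$ is arbitrary, Eq.~(\ref{haldane}) is proved.

\medskip
We next compare the two statistics. At long distances the fermionic envelope is smaller than the bosonic one by a factor of order $t^{-K/2}$, at every density. At short distances the sum in Eq.~(\ref{exact}) is empty, so for both statistics
\begin{equation}
\rho_1(z)=n\,\Phi(n'|z|)\qquad\text{for }|z|\le2a .
\label{short}
\end{equation}
From $E(s)=1-s+\pi^2s^4/36+O(s^6)$~\cite{Mehta} we find
\begin{equation}
\Phi(s)=1-\frac{\pi^2s^2}6+\frac{\pi^2s^3}{18}+O(s^4).
\label{cusp}
\end{equation}
The quadratic term is that of Ref.~\cite{MazF}. The remainder, quoted there as $O(z^4)$, is in fact of order $|z|^3$.

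The statistics first enter at $|z|=2a$, through
\begin{equation}
r_1(u)=\frac{E''(b)}{6b^2}\,(u-b)^3+O\big((u-b)^4\big).
\label{r1}
\end{equation}
To see this, let $x\in(0,u-b)$ be the coordinate of the rod that is passed, and let $X$ now denote the other $N-2$ coordinates. As $u\downarrow b$, the product form~(\ref{psi}) reduces the integrand of Eq.~(\ref{sector}) at leading order to
\[
\frac{x(u-b-x)}{[(N/\pi)\sin(\pi b/N)]^2}\,|\psi(0,b,X)|^2 .
\]
The $x$ integral of the numerator is $(u-b)^3/6$, and $N(N-1)\int_{(b,N)^{N-2}}|\psi(0,b,X)|^2dX=E_N''(b)$. Taylor coefficients converge as $N\to\infty$, because the convergence is locally uniform in complex $u$. This gives Eq.~(\ref{r1}).

These two cubic singularities determine the tail of the momentum distribution. At every density, as $|k|\to\infty$,
\begin{equation}
n(k)=\frac{n'^3}{\pi k^4}\Big[\frac{\pi^2}3\pm\frac{E''(b)}{b^2}\cos2ka\Big]+O(|k|^{-5}),
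\label{tail}
\end{equation}
again with the upper sign for bosons.

For the proof, regard $f=\rho_1/n$ as an even function of $s$. By Eq.~(\ref{bounds}), each sector with $m\ge2$ starts with a zero of order at least eight. So $f$ is $C^7$ except at $0$ and $\pm2b$, where it is $C^2$ and has one-sided derivatives of higher order. By Eqs.~(\ref{cusp}) and (\ref{r1}), $f'''$ jumps by $2\pi^2/3$ at the origin. At each of the other two points it jumps by $E''(b)/b^2$ for bosons, and by the opposite amount for fermions.

We also need to control derivatives at infinity. For real $\theta$ and $u\ge b$, the matrix $\mathcal A$ is the compression of a partial isometry, so $\|\mathcal A\|\le1$. Applying $x\le e^{x-1}$ to singular values gives $|\det(\mathcal A+\mathcal B)|\le\exp\|\mathcal B\|_1$ for any matrix $\mathcal B$. Both $\partial_u\mathcal A$ and the added matrix in Eq.~(\ref{gen}) have rank one, with uniformly bounded norm for $|{\rm Im}\,u|\le1$. Hence $W$ is uniformly bounded on unit discs centered on $[b,\infty)$. By Cauchy's estimate, each derivative of $r_m$ is bounded uniformly in $m$ and $u\ge b$. Thus $f^{(7)}=O(s)$.

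Now subtract from $f$ enough terms of Eq.~(\ref{haldane}), smoothly cut off at small $s$, to leave a remainder $O(s^{-10})$. The Fourier transform of each subtracted term is smooth away from its own frequency and decreases rapidly, by repeated integration by parts. The Landau--Kolmogorov inequality on unit intervals shows that the first five derivatives of the remainder are $O(s^{-15/7})$, and so integrable. Five integrations by parts then give Eq.~(\ref{tail}).

In particular, $\langle|k|^p\rangle$ with $p\ge0$ is finite exactly for $p<3$, for both statistics. As $a\to0$ we have $E''(b)/b^2\to\pi^2/3$. The two terms of Eq.~(\ref{tail}) then cancel for fermions, and add up for bosons to the Tonks--Girardeau tail $2\pi n^3/3k^4$~\cite{OD}.

The same subtraction, carried to arbitrary order, shows that $n(k)$ is smooth except possibly at $k=2lk_F$. For fermions put $\Delta=\Delta_{1/2}=(K+K^{-1})/2>1$. Then $\rho_1$ is integrable, and $n(k)$ is continuous. If $\Delta>2$, then $z\rho_1$ is integrable as well and $n(k)$ is $C^1$. If $\Delta\le2$, only the leading term $2A_{1/2}\sin(k_F|z|)(2k_F|z|)^{-\Delta}$ can make the slope unbounded near $k_F$. Its transform gives, up to a bounded remainder,
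\begin{equation}
\frac{dn}{dk}\simeq-\frac{A_{1/2}}{\pi(2k_F)^{\Delta}}\times
\begin{cases}
\Gamma(2-\Delta)\sin\dfrac{\pi(\Delta-1)}2\;|k-k_F|^{\Delta-2},&\Delta<2,\\[2mm]
\ln\big(k_F/|k-k_F|\big),&\Delta=2 .
\end{cases}
\label{kF}
\end{equation}
Since $A_{1/2}>0$, the slope is infinite if and only if $an\le1-\sqrt{2-\sqrt3}$. This proves the threshold inferred from Haldane's form in Ref.~\cite{MazF}. It also supplies the coefficient of the divergence and the behavior at the threshold itself.

\medskip
We finish with the approach to close packing. Since $0\le\Phi\le-E'$, the function
\[
n_\infty(p)=\frac1\pi\int_0^\infty\Phi(s)\cos ps\,ds
\]
is well defined, and it contains no parameter. For both statistics and all $an\ge5/6$, that is $b\ge5$,
\begin{equation}
\sup_k\big|\,n'\,n(k)-n_\infty(k/n')\big|\le b\,2^{-(b-1)^2/5}.
\label{limit}
\end{equation}
Thus $n_\infty$ is the common limiting profile of the two distributions. It is not Gaussian, because its Fourier transform has the cubic singularity~(\ref{cusp}).

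By Eq.~(\ref{exact}), the left side of Eq.~(\ref{limit}) is at most $\pi^{-1}\int_b^\infty\sum_mr_m(u)\,du$. We bound the integrand by an exponential weighting, in the spirit of McBryan and Spencer~\cite{MS}. Let $v$ be a real Lipschitz function of compact support. Let $\mathcal D$ be the Dirichlet integral of any compactly supported extension of $v$ to the upper half plane. For large $N$ and any $x_0$,
\begin{equation}
N\int dX\,|\psi(x_0,X)|^2\,e^{\sum_jv(x_j)}\le\exp\Big(\|v\|_\infty+\int v+\frac{\mathcal D}{4\pi}\Big).
\label{szego}
\end{equation}

Indeed, the left side equals $(e_{x_0}^\dagger\mathcal T^{-1}e_{x_0})\det\mathcal T$, where $\mathcal T$ is the $N\times N$ Toeplitz matrix of $e^v$. The first factor is at most $e^{\|v\|_\infty}$, because $e_{x_0}$ is a unit vector. For real $v$, the limit in the strong Szeg\H{o} theorem is approached monotonically from below~\cite{Simon}. Hence $\ln\det\mathcal T\le\int v+\sum_{j\ge1}j|\hat v_j|^2$, with $\hat v_j$ the Fourier coefficients of $v$ on the ring. The last sum is $1/4\pi$ times the Dirichlet integral of the harmonic extension to the half cylinder, which does not exceed $\mathcal D$.

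Put $\tilde v(x)=v(u-x)$, and suppose that $v(x)+\tilde v(x')=0$ for every spectator coordinate allowed in Eq.~(\ref{sector}). We may then insert the factor $\exp\frac12\sum_j[v(x_j)+\tilde v(x_j')]=1$ there, sum over $m$, and apply the Cauchy--Schwarz inequality. The map $X\mapsto X'$ is injective and preserves measure. So $\sum_mr_m(u)$ is bounded by the right side of Eq.~(\ref{szego}).

For $b\le u\le3b$, take $v$ to be $-\kappa$ times the symmetric tent of unit height on $[u-b,u]$. Its radial extension has $\mathcal D=\pi\kappa^2/2$, and the exponent in Eq.~(\ref{szego}) is $-\kappa(b/2-1)+\kappa^2/8$. Minimizing over $\kappa>0$ gives
\[
\sum_mr_m(u)\le e^{-(b-2)^2/2}.
\]

For $u\ge3b$, put $\mathcal L=\ln(u/b-1)$. Let $\ell(r)$ equal 1 for $r\le b$, equal $\mathcal L^{-1}\ln[(u-b)/r]$ for $b\le r\le u-b$, and vanish beyond. Take
\[
v(x)=\kappa\big[\ell(|x|)-\ell\big({\rm dist}(x,[u-b,u])\big)\big].
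\]
The condition $v(x)+\tilde v(x')=0$ holds on each of $x<0$, $0<x<u-b$ and $x>u$, with coordinates read modulo $N$. Also $\|v\|_\infty\le\kappa$ and $\int v=-\kappa b$. The two terms in brackets, extended radially about their centers, have Dirichlet integrals $\pi/\mathcal L$ and at most $3\pi/2\mathcal L$. So $\mathcal D\le5\pi\kappa^2/\mathcal L$, and minimizing $-\kappa(b-1)+5\kappa^2/4\mathcal L$ gives
\[
\sum_mr_m(u)\le(u/b-1)^{-(b-1)^2/5}.
\]
For $b\ge5$, the integrals of these two bounds add up to at most $3b\,2^{-(b-1)^2/5}$. This proves Eq.~(\ref{limit}).

\section{Summary and Conclusions}

We have obtained the exact ground state one-body density matrix of Fermi and Bose hard rods. From it we derived Haldane's expansion at every density, with the amplitude of each harmonic given by Eq.~(\ref{amp}). The two density matrices are identical up to $|z|=2a$, and both momentum distributions have an oscillating $k^{-4}$ tail. The merging seen in the simulations of Ref.~\cite{MazF} is uniform in $k$, with an error exponentially small in $(1-an)^{-2}$. The limiting profile is the non-Gaussian Fourier transform of $\sqrt{E'^2-EE''}$.

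The expansion~(\ref{haldane}) is proved at fixed density, and we do not claim that it is uniform as $an\to1$. The construction determines the correction polynomials $P_{lq}$, but we have not evaluated them or decided whether their logarithms cancel.

\begin{thebibliography}{99}
\bibitem{exp} B. Paredes \emph{et al.}, Nature \textbf{429}, 277 (2004); E. Haller \emph{et al.}, Science \textbf{325}, 1224 (2009).
\bibitem{Girardeau} M. Girardeau, J. Math. Phys. \textbf{1}, 516 (1960).
\bibitem{Lenard} A. Lenard, J. Math. Phys. \textbf{5}, 930 (1964); \textbf{7}, 1268 (1966).
\bibitem{VT} H. G. Vaidya and C. A. Tracy, J. Math. Phys. \textbf{20}, 2291 (1979).
\bibitem{JMMS} M. Jimbo, T. Miwa, Y. M\^ori, and M. Sato, Physica D \textbf{1}, 80 (1980).
\bibitem{Haldane} F. D. M. Haldane, Phys. Rev. Lett. \textbf{47}, 1840 (1981).
\bibitem{replica} D. M. Gangardt, J. Phys. A \textbf{37}, 9335 (2004); G. E. Astrakharchik, D. M. Gangardt, Yu. E. Lozovik, and I. A. Sorokin, Phys. Rev. E \textbf{74}, 021105 (2006).
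\bibitem{ff} A. Shashi, M. Panfil, J.-S. Caux, and A. Imambekov, Phys. Rev. B \textbf{85}, 155136 (2012); N. Kitanine, K. K. Kozlowski, J. M. Maillet, N. A. Slavnov, and V. Terras, J. Stat. Mech. P09001 (2012).
\bibitem{RG} G. Benfatto, G. Gallavotti, A. Procacci, and B. Scoppola, Commun. Math. Phys. \textbf{160}, 93 (1994).
\bibitem{Nagamiya} T. Nagamiya, Proc. Phys. Math. Soc. Japan \textbf{22}, 705 (1940).
\bibitem{MazB} F. Mazzanti, G. E. Astrakharchik, J. Boronat, and J. Casulleras, Phys. Rev. Lett. \textbf{100}, 020401 (2008).
\bibitem{MazF} F. Mazzanti, G. E. Astrakharchik, J. Boronat, and J. Casulleras, Phys. Rev. A \textbf{77}, 043632 (2008), arXiv:0712.3593.
\bibitem{Motta} M. Motta, E. Vitali, M. Rossi, D. E. Galli, and G. Bertaina, Phys. Rev. A \textbf{94}, 043627 (2016).
\bibitem{Yu} S. Yu, Z. Zhu, and L. Sanchez-Palencia, Phys. Rev. A \textbf{113}, 033304 (2026).
\bibitem{KWP} S. Kiedrzy\'nski, E. Witkowska, and M. Panfil, Phys. Rev. B \textbf{113}, 045401 (2026).
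\bibitem{GP} O. Gamayun and M. Panfil, arXiv:2601.15108.
\bibitem{GKP} O. Gamayun, W. Kalinowski, and M. Panfil, arXiv:2612.35379.
\bibitem{KKMST} N. Kitanine, K. K. Kozlowski, J. M. Maillet, N. A. Slavnov, and V. Terras, Commun. Math. Phys. \textbf{291}, 691 (2009), arXiv:0805.4586.
\bibitem{Mehta} M. L. Mehta, \emph{Random Matrices}, 3rd ed. (Elsevier, Amsterdam, 2004).
\bibitem{IIKS} A. R. Its, A. G. Izergin, V. E. Korepin, and N. A. Slavnov, Int. J. Mod. Phys. B \textbf{4}, 1003 (1990).
\bibitem{DZ} P. Deift and X. Zhou, Ann. Math. \textbf{137}, 295 (1993); P. Deift, T. Kriecherbauer, K. T.-R. McLaughlin, S. Venakides, and X. Zhou, Commun. Pure Appl. Math. \textbf{52}, 1491 (1999).
\bibitem{DIK} P. Deift, A. Its, and I. Krasovsky, Ann. Math. \textbf{174}, 1243 (2011).
\bibitem{JM} M. Jimbo and T. Miwa, Physica D \textbf{2}, 407 (1981).
\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, Secs. 13.2 and 13.7.
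\bibitem{OD} M. Olshanii and V. Dunjko, Phys. Rev. Lett. \textbf{91}, 090401 (2003).
\bibitem{MS} O. A. McBryan and T. Spencer, Commun. Math. Phys. \textbf{53}, 299 (1977).
\bibitem{Simon} B. Simon, \emph{Orthogonal Polynomials on the Unit Circle, Part 1} (American Mathematical Society, Providence, 2005), Chaps. 2 and 6.
\end{thebibliography}

\end{document}
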